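# A short proof of the refined lower bound theorem for polytopes with at most 2d vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pineda-Villavicencio, Wang and Yost determined the least number of $k$-faces of a $d$-polytope with $d+s\le 2d$ vertices and at least $d+3$ facets, and found all minimisers. We give a short proof of the full theorem from textbook facts. A face count shows that a nonpyramidal minimiser with $s\ge3$ has a vertex of degree $d+1$ lying in all but two facets. It is then an iterated pyramid over a quadrilateral, cut by one hyperplane, and the five types of minimiser correspond to five sign patterns on the quadrilateral.

## 1. Introduction

We identify combinatorially equivalent polytopes, allow iterated pyramids to be $0$-fold, and put $\binom ab=0$ unless $0\le b\le a$. Define

$$\phi_k(d+s,d)=\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1},$$

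$$\zeta_k(d+s,d)=\phi_k(d+s,d)+\binom{d-1}{k}-\binom{d+1-s}{k}.$$

Xue [7] proved Grünbaum's conjecture that a $d$-polytope with $d+s\le 2d$ vertices has at least $\phi_k(d+s,d)$ faces of dimension $k$. Her minimisers have $d+2$ facets. Pineda-Villavicencio, Wang and Yost [5] found the sharp bounds and all minimisers when there are more facets.

### The statement

The $d$-polytopes with $d+2$ vertices are the polytopes $T_m^{d,d-a}$ with $2\le a\le d$ and $1\le m\le a/2$ [2, §6.1]. Here $T_m^{d,d-a}$ is the $(d-a)$-fold pyramid over the direct sum of an $m$-simplex and an $(a-m)$-simplex. In particular, $M_d:=T_1^{d,d-2}$ is the $(d-2)$-fold pyramid over a quadrilateral.

If an affine function $g\ge0$ on a polytope $B$ vanishes exactly on the face $E$, the *wedge* of $B$ at $E$ is $\{(x,h):x\in B,\ 0\le h\le g(x)\}$. We call the following polytopes the *models*.

- The pentasm $Pm(e)$, $e\ge2$, is $M_e$ with a simple vertex truncated. It has $2e+1$ vertices.
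- $TA(3)$ is the nonpyramidal 3-polytope with six vertices and six facets, and $Z(3)$ is the triangular bipyramid. For $X\in\{TA,Z\}$ and $e\ge3$, the polytope $X(e+1)$ is the wedge of $X(e)$ at a facet $X(e-1)$, where $TA(2)$ means a quadrilateral and $Z(2)$ a triangle. The models $TA(e)$ and $Z(e)$, $e\ge 3$, have $2e$ and $2e-1$ vertices.
- $\Sigma(3)$ is the wedge of a quadrilateral at a vertex. It has 7 vertices.
- $WP$ is the wedge of a square pyramid at an edge of its base. It has 8 vertices.

**Theorem A.** *Let $2\le \ell\le d$ and $1\le k\le d-2$. If $P=T_m^{d,d-a}$ has at least $d+\ell$ facets, then*

$$f_k(P)\ \ge\ f_k(T_1^{d,d-\ell})=\phi_k(d+2,d)+\binom{d-1}{k-1}-\binom{d-\ell+1}{k-\ell+1}.$$

*The inequality is strict if $m\ge2$. It is also strict if $m=1$, $a\ne\ell$ and $k\ge\ell-1$.*

**Theorem B.** *Let $P$ be a $d$-polytope with $d+s$ vertices and at least $d+3$ facets. Then $f_k(P)\ge\zeta_k(d+s,d)$ for all $k\ge0$. For a given $k$ with $1\le k\le d-2$, equality holds if and only if $s\ge 3$ and $P$ is an iterated pyramid over one of the following:*

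1. *$Pm(s-1)$ or $TA(s)$;*
2. *$Z(s+1)$, where $s<d$ and $k\ge d-s+2$;*
3. *$\Sigma(3)$ or $WP$, where $s=4$.*

Theorem A for $\ell\ge3$ and Theorem B for $3\le s\le d$ together form the main theorem of [5]. For $s>d$, Theorem B is the pentasm bound for polytopes with at least $2d+1$ vertices, due to Pineda-Villavicencio and Yost [6] and to Xue [8]. Stronger bounds for $s\ge d+2$ are in [3, 4].

### What is new

The contribution of this paper is the proof. To our knowledge, the only previous proof is the one in [5]. It proves the inequality in seven cases and subcases, and then examines seven equality configurations, reconstructing the minimisers from their vertex–facet incidences. It relies on Xue's theorem with its equality case, on the theorem for $2d+1$ vertices, and on classifications of small 3- and 4-polytopes.

Our proof treats the inequality and the equality case together. It uses neither Xue's equality case nor those classifications, and it obtains the pentasm bound as a consequence. There are two main new ingredients:

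- an argument that finds a facet for which the most direct face count already gives the bound (Step 1 in Section 5);
- a single description of all models as hyperplane cuts of $M_d$ (Section 4).

From earlier work we borrow Xue's counting lemma and inequality, both reproved below in a few lines. The idea of starting her count at a nonsimple vertex comes from [5, 6, 8].

## 2. Counting faces

A polytope counts as a face of itself, and $f_{-1}=1$. A facet *misses* the vertices it does not contain. Two facets are *adjacent* if they share a ridge. We write $A*u$ for the pyramid with base $A$ and apex $u$, and $P/v$ for the vertex figure at $v$.

We use the following standard facts about a $d$-polytope $P$ (see [2, 9]).

- **(F1)** $f_k(P)\ge\binom{d+1}{k+1}$. Each vertex lies in at least $\binom dk$ faces of dimension $k$, and for $1\le k\le d$ these faces affinely span $P$.
- **(F2)** The vertices missed by a facet induce a connected graph. Dually, the facets missing a vertex are connected under adjacency.
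- **(F3)** Each $(k-1)$-face of a facet $F$ is the intersection of $F$ with a $k$-face of $P$.

For $k,r\ge0$ put

$$S_k(a,r)=\sum_{i=0}^{r-1}\binom{a-i}{k}=\binom{a+1}{k+1}-\binom{a+1-r}{k+1}.$$

This is nondecreasing in $a$ and $r$, and $S_k(a,r)+S_{k-1}(a,r)=S_k(a+1,r)$ for $k\ge1$. In this notation,

$$\phi_k(d+s,d)=\binom d{k+1}+S_k(d,s),\qquad \zeta_k(d+s,d)=\phi_k(d+s-1,d)+\binom{d-1}k. \tag{1}$$

So $\phi$ and $\zeta$ obey the same recursion as the face numbers of pyramids. If $P$ is not a simplex, define its *surplus* by $\delta_k(P)=f_k(P)-\zeta_k(f_0(P),\dim P)$. Then

$$\delta_k(B*u)=\delta_k(B)+\delta_{k-1}(B)\qquad(k\ge1). \tag{2}$$

**Lemma 1** (Xue [7]). *Let $v_1,\dots,v_r$ be distinct vertices of a $d$-polytope. Let $N_i$ be the number of $k$-faces containing $v_i$ but none of $v_1,\dots,v_{i-1}$. Then $N_i\ge\binom{d+1-i}k$, so $\sum_i N_i\ge S_k(d,r)$.*

*Proof.* A face containing both $v_i$ and $v_j$ has a facet that contains $v_i$ and misses $v_j$. Descending at most $i-1$ times, we reach a face of dimension at least $d+1-i$ containing $v_i$ and no earlier vertex. Apply (F1) to this face. ∎

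**Lemma 2** (Xue [7], for $s\le d$). *A $d$-polytope $P$ with $d+s$ vertices has $f_k(P)\ge\phi_k(d+s,d)$ for all $k\ge0$.*

*Proof.* Induct on $d$. The cases $d=0$ and $k=0$ are trivial, and pyramids follow from the recursion. If $P$ is not a pyramid, take any facet. It misses $r\ge2$ vertices, so induction and Lemma 1 give

$$f_k(P)\ge\binom d{k+1}+S_k(d-2,s-r)+S_k(d,r)\ge\binom d{k+1}+S_k(d,s).\qquad∎$$

Let $v$ be a nonsimple vertex, that is, $\deg v>d$. For $1\le k\le d-1$, Lemma 2 applied to $P/v$ shows that the number of $k$-faces containing $v$ is at least

$$\binom dk+S_{k-1}(d-2,\deg v-d)\ \ge\ \binom dk+\binom{d-2}{k-1}\ >\ \binom dk. \tag{3}$$

If $k\le d-2$, the first inequality in (3) is strict unless $\deg v=d+1$.

## 3. Proof of Theorem A

Put $q=a-m$ and $j=d-k+1$. By [2, §6.1], $P$ has $d+1+mq$ facets, so $mq\ge\ell-1$, and

$$f_k(P)=\binom{d+2}{j}-\binom{d+1-m}{j}-\binom{d+1-q}{j}+\binom{d+1-m-q}{j}.$$

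Telescoping twice with Pascal's rule gives

$$f_k(P)=\binom{d+1}{k+1}+\sum_{\alpha=1}^m\sum_{\beta=1}^q w(\alpha+\beta),\qquad w(i)=\binom{d+1-i}{d-k-1}.$$

The function $w$ is nonincreasing, $w(3)>w(4)$, and $w(i)>0$ exactly when $i\le k+2$.

List the $mq$ numbers $\alpha+\beta$ in nondecreasing order. The list starts at 2 and skips no integer, so its $i$th entry is at most $i+1$. The double sum is therefore at least

$$w(2)+\dots+w(mq+1)\ \ge\ w(2)+\dots+w(\ell)=\binom{d-1}k+\binom{d-1}{k-1}-\binom{d-\ell+1}{k-\ell+1}.$$

The right side is the double sum for $T_1^{d,d-\ell}$. Since $\phi_k(d+2,d)=\binom{d+1}{k+1}+\binom{d-1}k$, this proves the bound.

If $m\ge2$, the third entry of the list is 3, and we gain $w(3)-w(4)>0$. If $m=1$ and $a\neq\ell$, then $a>\ell$ and we gain $w(\ell+1)$, which is positive for $k\ge\ell-1$. ∎

## 4. Cut pyramids

Let $M=Q*v$ be a pyramid of dimension $d\ge3$. Let $\lambda$ be an affine function that is negative at $v$ and takes both signs on $Q$. We call $P=M\cap\{\lambda\le0\}$ a *cut pyramid*.

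Vertices of $Q$ are called *positive*, *zero* or *negative* according to the sign of $\lambda$. A face of $Q$ is *split* if it has both a positive and a negative vertex. Let $c_j$ be the number of split $j$-faces.

Exactly two facets of $P$ miss $v$, namely $F=Q\cap\{\lambda\le0\}$ and $G=M\cap\{\lambda=0\}$. Projection from $v$ maps $G$ projectively onto $Q\cap\{\lambda\ge0\}$. Thus the negative vertices are the vertices of $F$ outside $G$. The positive vertices correspond to the vertices of $G$ outside $F$, and have the same degrees in $Q$ as those have in $G$.

**Lemma 3.**

(a) *Suppose exactly two facets $F,G$ of a polytope $P$ miss the vertex $v$. Then $P$ is projectively equivalent to a cut pyramid with $Q\cong P/v$ and with $v,F,G$ in the roles above.*

(b) *A cut pyramid has $f_k(P)=f_k(M)+c_k+c_{k+1}$ for all $k\ge0$.*

(c) *For $k\ge1$ we have $c_k+c_{k+1}\ge S_k(d-1,c_1)$.*

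*Proof.* (a) Pass to the cone over $P$ in $\mathbb R^{d+1}$. Let $y\ge0$ and $\lambda\le0$ be the inequalities of $F$ and $G$. Both are strict at $v$, and all other facet inequalities are tight at $v$. In the hyperplane $y=0$, these other inequalities define the cone over a copy $Q$ of $P/v$. Together with $y\ge0$ they therefore define the cone over $Q*v$. Finally, $\lambda$ is positive somewhere on $Q$ because $\lambda\le0$ is not redundant, and negative somewhere on $Q$ because $F\not\subseteq G$.

(b) There are $f_{k-1}(Q)$ faces of dimension $k$ containing $v$. Projection from $v$ identifies the faces not containing $v$ with the cells of the subdivision of $Q$ by the hyperplane $\lambda=0$. This subdivision replaces each split $j$-face by two $j$-cells and one $(j-1)$-cell.

(c) The $(d-2)$-polytope $Q\cap\{\lambda=0\}$ has $c_1$ vertices that are not vertices of $Q$. Each of its $(j-1)$-faces containing such a vertex is the section of a split $j$-face. Lemma 1 gives $c_j\ge S_{j-1}(d-2,c_1)$. Add the cases $j=k$ and $j=k+1$. ∎

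If $M$ has $d+2$ vertices, then $P$ has $d+2+c_1$ vertices, and (1) and Lemma 3(b) give

$$\delta_k(P)=\bigl[f_k(M)-\phi_k(d+2,d)\bigr]+\bigl[c_k+c_{k+1}-S_k(d-1,c_1)\bigr]. \tag{4}$$

For $M=M_d$ the first bracket vanishes, by the pyramid recursion.

### The models as cuts

Write $P_d(\sigma)$ for $M_d\cap\{\lambda\le0\}$, where $\lambda$ is negative at all $d-2$ apices and has the cyclic sign pattern $\sigma$ on the quadrilateral. These signs determine the combinatorial type. We claim that the models are as follows. The parameter $z$ is used in Lemma 4.

| model | cut | $z$ |
|---|---|---|
| $Pm(d)$ | $P_d(+,-,-,-)$ | 0 |
| $TA(d)$ | $P_d(+,0,-,-)$ | 1 |
| $Z(d)$ | $P_d(+,0,-,0)$ | 2 |
| $\Sigma(3)$ | $P_3(+,+,-,-)$ | 0 |
| $WP$ | $P_4(+,+,0,0)$ | 1 |

The first row is the definition of the pentasm. For the others, let $K$ be the cone over the quadrilateral. After scaling, the cone over $P_d(\sigma)$ is

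$$\{(x,y)\in K\times\mathbb R_{\ge0}^{d-2}:\ \lambda(x)\le y_1+\dots+y_{d-2}\}.$$

On cones, taking the wedge at $\{g=0\}$ means adjoining two nonnegative coordinates with sum $g$.

*Rows 2 and 3.* The polytope $P_3(+,0,-,-)$ has six vertices, four triangles and two quadrilaterals, so it is $TA(3)$. The polytope $P_3(+,0,-,0)$ has five vertices and six triangles, so it is $Z(3)$. The facets $P_2(\sigma)$ are a quadrilateral and a triangle respectively. Taking $g=y_{d-2}$ shows that $P_{d+1}(\sigma)$ is the wedge of $P_d(\sigma)$ at its facet $P_{d-1}(\sigma)$, which is the defining recursion.

*Row 4.* Take $K=\{x\in\mathbb R^4_{\ge0}:x_3+x_4=x_1+x_2\}$ and $\lambda=x_1-x_2$. We get the wedge of the quadrilateral $\{x_1,x_2,y_1\ge0,\ x_1\le x_2+y_1\}$ at its vertex $x_1+x_2=0$.

*Row 5.* Write the cutting inequality as $y_1+y_2=\lambda(x)+h$ with $h\ge0$. We get the wedge of the square pyramid $\{x\in K,\ h\ge0\}$ at its base edge $\lambda(x)+h=0$.

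**Lemma 4.** *Let $P$ be a $d$-polytope with $d+s$ vertices that is an iterated pyramid over a model. For all $k\ge0$, we have $\delta_k(P)=\binom{d-s}{k-1}$ if the model is $Z(s+1)$, and $\delta_k(P)=0$ otherwise.*

*Proof.* We have $\delta_0(P)=0$ because $s\le d+1$. By (2) it suffices to treat the models themselves. The pentagon is immediate, so let $d\ge3$.

In every row of the table, $c_1=d-1-z$ and $c_j=\binom{d-1}j$ for $j\ge2$. Indeed, in the first three rows the positive vertex is simple in $Q$, and every face properly containing it is split, except for the $z$ edges leading to zero vertices. In the last two rows, $(c_1,c_2)=(2,1)$ and $(c_1,c_2,c_3)=(2,3,1)$.

Now (4) gives $\delta_1=\binom{z+1}2-z$ and $\delta_k=\binom{z+1}{k+1}$ for $k\ge2$. So $\delta_k=0$ if $z\le1$, and $\delta_k=\binom1{k-1}$ if $z=2$. ∎

## 5. Proof of Theorem B

Write $\zeta_k=\zeta_k(d+s,d)$. We have $\zeta_0\le d+s$, $\zeta_{d-1}\le d+3$, $\zeta_d=1$, and $\zeta_k=0$ for $k>d$. So the inequality is trivial unless $1\le k\le d-2$. In particular, the theorem holds for $d=2$.

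We induct on $d$. By Lemma 4, it suffices to prove the following.

> *If $f_k(P)\le\zeta_k$ for some $k$ with $1\le k\le d-2$, then $P$ is an iterated pyramid over a model.*

Fix such $P$ and $k$.

**Pyramids.** Suppose $P=B*u$. Then $B$ has at least $d+2$ facets, so (2) and induction give $\delta_k(B)=\delta_{k-1}(B)=0$. If $d=3$, then $B$ is a pentagon. If $d\ge4$, one of $k-1$ and $k$ lies in $[1,d-3]$, so $B$ is an iterated pyramid over a model by induction. We may therefore assume that $P$ is not a pyramid, so every facet misses at least two vertices.

**Simple polytopes.** Barnette's lower bound theorem [1] says that a simple $d$-polytope with $d+1+p$ facets has $f_k\ge\binom{d+1}{k+1}+p\binom d{k+1}$ for $1\le k\le d-2$. If $P$ were simple, we would get

$$f_k(P)>\binom{d+1}{k+1}+\binom d{k+1}+\binom{d-1}k, \tag{5}$$

and the right side is at least $\zeta_k$. So $P$ has a nonsimple vertex. (The appendix proves (5) directly, so Barnette's theorem can be avoided.)

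**Good facets.** Let $F$ be a facet with $d+t$ vertices, so that it misses $r=s-t\ge2$ vertices. Call $F$ *good* if it is not a simplex and at least one of the following holds:

- $t=1$;
- $r\ge3$;
- $F$ has at least $d+2$ facets.

A good facet satisfies

$$f_k(F)\ge\binom d{k+1}+\binom{d-2}k+S_k(d-r,t-1). \tag{6}$$

Indeed, Lemma 2 gives this bound with last term $S_k(d-3,t-1)$, which suffices in the first two cases. In the third case, induction gives it with last term $S_k(d-2,t-1)$.

### Step 1. Some good facet misses a nonsimple vertex

Let $v$ be a nonsimple vertex, and suppose first that all facets missing $v$ are simplices. They cover the other $d+s-1$ vertices. By (F2), we can order them so that each after the first is adjacent to an earlier one. Then $s-1$ of these later facets each bring one new vertex, and with it $\binom{d-1}k$ new $k$-faces. By (3) and (1),

$$f_k(P)>\binom d{k+1}+(s-1)\binom{d-1}k+\binom dk\ge\zeta_k,$$

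a contradiction.

So some facet $F$ missing $v$ is not a simplex. Suppose it is not good. Then it misses only $v$ and one other vertex $u$, and it has at most $d+1$ facets. Hence some other facet $T$ of $P$ is not adjacent to $F$. The face $E=T\cap F$ has dimension at most $d-3$, and $T\subseteq\operatorname{conv}(E\cup\{u,v\})$. This forces

$$\dim E=d-3,\qquad T=E*u*v.$$

Count the $k$-faces of $P$ outside $F$ according to their intersection $A$ with $F$.

- Each $(k-1)$-face $A$ of $F$ occurs at least once, by (F3).
- If such a face $A$ lies in $E$, it occurs at least twice, from $A*u$ and $A*v$.
- Each $(k-2)$-face $A$ of $E$ occurs, from $A*u*v$.

Apply Lemma 2 to a pyramid over $F$, and (F1) to $E$:

$$f_k(P)\ge f_k(F)+f_{k-1}(F)+f_{k-1}(E)+f_{k-2}(E)\ge\phi_k(d+s-1,d)+\binom{d-1}k=\zeta_k.$$

So this count is exact. A second facet $E'*u*v$ not adjacent to $F$ would increase it, since $E'$ would have a $(k-1)$-face not in $E$. Thus every facet other than $F$ and $T$ is adjacent to $F$.

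Choose a facet $H$ of $E$ (empty if $d=3$) and a vertex $w$ of $E$ outside $H$. The vertex $w$ is nonsimple, since it is adjacent to $u$, to $v$, and to at least $d-1$ vertices of $F$. Let $F'$ be the facet of $P$ that meets $T$ in the ridge $H*u*v$. It misses $w$, and we show that it is good.

Since $F'$ is adjacent to $F$, it is the convex hull of $u$, $v$ and the ridge $R=F\cap F'$. If $R$ is a simplex, then $F'$ has $d+1$ vertices and is good. Otherwise $R$ has at least $d$ facets. Then $F'$ has at least $d+2$ facets: $R$ itself, at least $d$ adjacent to $R$, and $H*u*v$, which meets $R$ only in the $(d-4)$-face $H$. So $F'$ is good in this case too.

### Step 2. Exactly two facets miss that vertex

Now let $F$ be a good facet missing a nonsimple vertex $v=v_1$. List the other vertices missed by $F$ as $v_2,\dots,v_r$, in any order. By (6), Lemma 1 and (3),

$$f_k(P)=f_k(F)+\sum_{i=1}^rN_i\ \ge\ \binom d{k+1}+\binom{d-2}k+S_k(d-r,t-1)+S_k(d,r)+\binom{d-2}{k-1}.$$

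The right side equals $\binom d{k+1}+\binom{d-1}k+S_k(d,s-1)=\zeta_k$. So every estimate is exact. In particular $\deg v=d+1$, and for every ordering,

$$N_2=\binom{d-1}k,\qquad N_3=\binom{d-2}k\ \text{ if } r\ge3.$$

Let $G\ne F$ be a facet missing $v$. One exists because some facet contains $v_2$ and misses $v$. The facet $G$ contains at least one of $v_2,\dots,v_r$, and in fact it contains them all. Otherwise we could arrange that $v_2\notin G$ and $v_3\in G$, which gives $N_3\ge\binom{d-1}k>\binom{d-2}k$.

Since $N_2=\binom{d-1}k$, the faces counted by $N_2$ are exactly the $k$-faces of $G$ containing $v_2$. By (F1) they span $G$, so $G$ is unique. By (3) applied in $G$, the vertex $v_2$ is simple in $G$. As the ordering was arbitrary, all of $v_2,\dots,v_r$ are simple in $G$.

### Step 3. Reading off the signs

By Lemma 3(a), $P$ is a cut pyramid, where $M=Q*v$ has $\deg v+1=d+2$ vertices. By Step 2, every positive vertex is simple in $Q$.

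Both brackets in (4) are nonnegative, by Lemmas 2 and 3(c), so both vanish. For the first bracket, Theorem A with $\ell=2$ gives $M=M_d$. Hence $Q$ is a $(d-3)$-fold pyramid over a quadrilateral. The second bracket gives

$$c_k+c_{k+1}=S_k(d-1,c_1)\le\binom d{k+1}. \tag{7}$$

An apex of $Q$ is not simple in $Q$, so it is not positive. It is not zero either, since $P$ would then be a pyramid with that apex. Therefore $P=P_d(\sigma)$ for some pattern $\sigma$.

Suppose there is exactly one positive vertex. The opposite vertex of the quadrilateral is negative, because $\lambda\le0$ where the diagonals cross. So $P$ is $Pm(d)$, $TA(d)$ or $Z(d)$.

Suppose now that there are at least two positive vertices.

*Case $d=3$.* If only one vertex of $Q$ is negative, interchange $F$ and $G$. This reverses the signs on $Q$ and gives the situation just treated. Otherwise $\sigma=(+,+,-,-)$ and $P=\Sigma(3)$.

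*Case $d=4$.* Here $Q$ is a square pyramid with a negative apex, so $c_3=1$ and at least three of its triangles are split. Since $S_1(3,c_1)\le c_1+3$ and $S_2(3,c_1)\le4$, equation (7) gives $c_2\le3$ for either value of $k$. So neither the fourth triangle nor the base is split. Hence $\sigma=(+,+,0,0)$ and $P=WP$.

*Case $d\ge5$.* By Lemma 1, at least $\binom{d-1}j+\binom{d-2}j$ of the $j$-faces of $Q$ contain a positive vertex. Those not contained in the quadrilateral contain an apex, so they are split. Thus

$$c_k+c_{k+1}\ge\binom d{k+1}+\binom{d-1}{k+1}-\varepsilon,$$

where $\varepsilon$ is the number of faces of the quadrilateral of dimension $k$ or $k+1$. For $k=1$, $k=2$ and $k\ge3$ respectively, $\varepsilon$ equals $5$, $1$, $0$, while $\binom{d-1}{k+1}$ is at least $6$, $4$, $1$. This contradicts (7).

So $P$ is a model, and Theorem B is proved. ∎

## Appendix: a direct proof of (5)

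Let $P$ be a simple $d$-polytope with at least $d+3$ facets, let $1\le k\le d-2$, and let $L$ be the right side of (5). For $d=3$, Euler's formula gives $f_1=3f_2-6\ge12>11=L$. For $d\ge4$ we induct on $d$. Choose a facet $F$ that is not a simplex.

Suppose $F$ has at least $d+2$ facets. Then $f_k(F)>\binom d{k+1}+\binom{d-1}{k+1}$, by induction if $k\le d-3$ and directly if $k=d-2$. Take adjacent vertices $v_1,v_2$ outside $F$. Only $d+1$ facets contain $v_1$ or $v_2$, so some facet other than $F$ misses both. It contains a vertex $v_3\notin F$. Counting the faces at $v_1,v_2,v_3$ gives

$$f_k(P)\ge f_k(F)+\binom dk+2\binom{d-1}k>L.$$

Otherwise $F$ has $d+1$ facets. Being simple, it is dual to some $T_m^{d-1,0}$, so it has $d+m(d-1-m)\ge2d-2$ vertices. Some other facet $T$ is not adjacent to $F$, and hence is disjoint from $F$ because $P$ is simple. By (F1), (F3) and Lemma 2,

$$f_k(P)\ge f_k(F)+f_{k-1}(F)+f_k(T)\ge\phi_k(2d-1,d)+\binom d{k+1}=L+\binom{d-1}{k+1}-\binom2{k+1}>L.\qquad∎$$

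## References

1. D. Barnette, A proof of the lower bound conjecture for convex polytopes, *Pacific J. Math.* 46 (1973), 349–354.
2. B. Grünbaum, *Convex Polytopes*, 2nd ed., Springer, 2003.
3. G. Pineda-Villavicencio, A. Tritama, J. Wang and D. Yost, A lower bound theorem for $d$-polytopes with $2d+2$ vertices, *Electron. J. Combin.* 33(2) (2026), P2.26.
4. G. Pineda-Villavicencio and J. Wang, A lower bound theorem for $d$-polytopes with at most $3d-1$ vertices, arXiv:2512.07456.
5. G. Pineda-Villavicencio, J. Wang and D. Yost, A refined lower bound theorem for $d$-polytopes with at most $2d$ vertices, arXiv:2501.13399.
6. G. Pineda-Villavicencio and D. Yost, A lower bound theorem for $d$-polytopes with $2d+1$ vertices, *SIAM J. Discrete Math.* 36 (2022), 2920–2941.
7. L. Xue, A proof of Grünbaum's lower bound conjecture for general polytopes, *Israel J. Math.* 245 (2021), 991–1000.
8. L. Xue, A lower bound theorem for strongly regular CW spheres with up to $2d+1$ vertices, *Discrete Comput. Geom.*, doi:10.1007/s00454-023-00553-6; arXiv:2207.13839.
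9. G. M. Ziegler, *Lectures on Polytopes*, Springer, 1995.
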